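\documentclass[11pt,oneside]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,booktabs}
\usepackage[margin=25mm]{geometry}
\newcommand{\C}{\mathbb C}
\newcommand{\Pcal}{\mathcal P}
\newcommand{\Ocal}{\mathcal O}
\newcommand{\Rcal}{\mathcal R}
\newcommand{\Ncal}{\mathcal N}
\newcommand{\g}{\mathfrak g}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\setlist{nosep,leftmargin=2em}

\title{\bfseries One Symmetry Implies Infinitely Many for\\
Scalar Evolution Equations near a Constant State}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fokas conjectured that a scalar evolution equation with one higher
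symmetry has infinitely many. We prove this for every equation
$u_t=K(u,u_1,\ldots,u_n)$ in which $K$ is a formal or convergent power
series at a constant state and $\partial K/\partial u_n$ does not
vanish there. No homogeneity or quasilinearity is assumed. The orders
of the higher symmetries are all integers $N\ge2$, the odd ones, or
those prime to six, so the hierarchy always starts at order two, three
or five. For an arbitrary polynomial equation
$u_t=u_n+f(u,\ldots,u_{n-1})$ the hierarchy is polynomial. The proof
uses the Koszul complex of the two given flows, together with a
residue argument in cubic degree that controls its failure to be exact.
An explicit third-order equation shows that the conjecture is false
when the coefficients may depend on $x$.
\end{abstract}
\begingroup\footnotesize\tableofcontents\endgroup

\section{Introduction}
The Burgers, Korteweg--de Vries and Sawada--Kotera equations
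\[
 u_t=u_2+2uu_1,\qquad u_t=u_3+6uu_1,\qquad
 u_t=u_5+5uu_3+5u_1u_2+5u^2u_1,
\]
where $u_j:=\partial_x^ju$, each commute with infinitely many other
evolution equations. The orders of these \emph{higher symmetries} form,
respectively, the sets
\begin{equation}\label{eq:sets}
 \Ncal_2:=\{N\ge2\},\quad
 \Ncal_3:=\{N\ge3:N\text{ odd}\},\quad
 \Ncal_5:=\{N\ge5:\gcd(N,6)=1\}.
\end{equation}
In practice, integrability is often tested by looking for a single
higher symmetry. Fokas conjectured that for scalar equations this is
enough: one time-independent higher symmetry should imply infinitely
many \cite{F80,F87}. The known classifications \cite{MSS,SW1} suggest a
second statement, that every hierarchy of scalar equations begins at
order two, three or five.

We work in the algebra
\[
 \Pcal:=\bigcup_{N\ge0}\C[[u,u_1,\ldots,u_N]],\qquad
 D:=\sum_{j\ge0}u_{j+1}\partial_{u_j},\qquad u_0:=u.
\]
For $P\in\Pcal$ put $\partial_P:=\sum_j(D^jP)\partial_{u_j}$ and
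$[P,S]:=\partial_PS-\partial_SP$. A \emph{symmetry} of $K$ is an element
$S\in\Pcal$ with $[K,S]=0$. The \emph{order} of $K$ is the largest $n$
with $\partial K/\partial u_n\ne0$, and $K$ is \emph{regular} if this
derivative is nonzero at the origin. Any constant state $u=c$ can be
moved to the origin. We do not require $K(0)=0$.
\begin{quote}
\textbf{Main result (Theorem~\ref{thm:main}).}
Let $K$ be regular of order $n\ge2$, and suppose it has a symmetry of
order $m\ge2$, $m\ne n$. Then the orders of its higher symmetries form
one of the three sets \eqref{eq:sets}, and one can choose pairwise
commuting symmetries of all these orders. They converge if $K$ does.
They can be chosen polynomial if $K=u_n+f(u,\ldots,u_{n-1})$ with $f$
a polynomial.
\end{quote}
Thus both statements hold for all polynomial equations
$u_t=u_n+f(u,\ldots,u_{n-1})$, and for all analytic equations, including
fully nonlinear ones, that are regular at some constant state.
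Some hypothesis is needed. Proposition~\ref{prop:counter} gives a
third-order equation with $x$-dependent coefficients that has a
symmetry of order two and none of order five or more. We do not treat
equations that are singular at every constant state, such as the
Krichever--Novikov equation. We also do not decide whether an
$x$-dependent counterexample can have a symmetry of order greater than
its own.

The closest earlier work is that of Sanders and Wang. They proved both
statements for polynomial equations $u_t=u_n+f$ that are homogeneous
under a scaling in which $u$ has positive weight \cite{SW1}, and then
treated weight zero \cite{SW2}. They use the symbolic method of Gelfand
and Dickey, a coprimality theorem of Beukers \cite{B}, and a computer
calculation that excludes hierarchies starting at order seven. For
inhomogeneous equations, Mikhailov and Novikov derive necessary
conditions for integrability from the existence of an infinite hierarchy
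\cite{MN}; see also \cite{MNW}. For systems, one symmetry does not
imply infinitely many \cite{BSW,KS}. To our knowledge, the scalar
statements were open without the homogeneity assumption.

Our scheme follows Zhao's construction of quantum KdV Hamiltonians
\cite{Z}. There, the residuals of a candidate density under two
commuting flows form a cocycle of a Koszul complex. Exactness is proved
one factor number at a time by divisibility of symmetric polynomials,
and uniqueness and the Jacobi identity then give commutativity.
The same mechanism underlies the implicit function theorem of \cite{SW1}.
Here the two flows are arbitrary, and the main task is to locate the
failure of exactness. It occurs on common resonance hypersurfaces of
the two dispersion laws, objects studied by Zakharov and Schulman
\cite{ZS}. For homogeneous laws, Beukers's theorem determines them. For
inhomogeneous laws it determines only their directions at infinity. The
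principal new step is Proposition~\ref{prop:Delta}, which composes two
three-wave resonances to determine the curves that actually obstruct.
It also excludes order seven without computation.

The argument has four parts.
\begin{enumerate}[label=(\roman*)]
\item Each polynomial $F$ is the linear part of a unique formal symmetry
$S^F$ with rational symbols, and these symmetries commute.
\item The first pole of $S^F$ lies on a hypersurface that is resonant
for both flows. There are no such hypersurfaces in degree four or more.
\item A residue calculation in degree three shows that the possible
poles in degree two lie on at most three lines and one conic.
\item Explicit polynomials $F_N$ cancel these poles. The resulting
symmetries have order $N$ and converge whenever $K$ converges.
\end{enumerate}

Section~\ref{sec:symbols} introduces symbols and normalizes the two
flows. Section~\ref{sec:construction} constructs $S^F$ and states the
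main theorem. Section~\ref{sec:koszul} proves the exactness statement,
Section~\ref{sec:denominator} determines the quadratic poles, and
Section~\ref{sec:proof} finishes the proof. Examples and the
counterexample are in the appendix. Apart from standard algebraic
geometry and the Cauchy--Kovalevskaya theorem, the only external input
to the main theorem is Theorem~\ref{thm:beukers}.

\section{Symmetries and their symbols}\label{sec:symbols}
\subsection{The leading derivatives of a symmetry}
Write $P_*:=\sum_j(\partial P/\partial u_j)D^j$, so that
$\partial_SP=P_*S$. Linearizing the bracket gives
\begin{equation}\label{eq:frechet}
 [P,S]_*=\partial_P(S_*)-\partial_S(P_*)+S_*P_*-P_*S_*.
\end{equation}
In particular, for $n,N\ge1$,
\begin{equation}\label{eq:order}
 \ord P\le n,\quad\ord S\le N\quad\Longrightarrow\quad
 \ord[P,S]\le n+N-1.
\end{equation}

\begin{lemma}\label{lem:leading}
Let $K$ be regular of order $n\ge2$ and let $S$ be a symmetry. Put
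$k_j:=\partial K/\partial u_j$ and $s_j:=\partial S/\partial u_j$.
For $j\ge2$,
\begin{equation}\label{eq:leading}
 D\bigl(k_n^{-j/n}s_j\bigr)=k_n^{-j/n-1}R_j,
\end{equation}
where $R_j$ is a linear combination of the $D^ls_i$ and $\partial_Ks_i$
with $i>j$, with coefficients polynomial in the total derivatives of
$k_0,\ldots,k_n$. If $k_n=1$, this also holds for $j=1$. In particular,
if $S$ has order $N\ge2$, then $s_N$ is a constant multiple of
$k_n^{N/n}$, and $S$ is regular.
\end{lemma}
\begin{proof}
Take the coefficient of $D^{n+j-1}$ in \eqref{eq:frechet} with $P=K$.
The term $\partial_S(K_*)$ does not contribute if $j\ge2$, or if $j=1$
and $k_n=1$. The remaining terms give $js_jDk_n-nk_nDs_j$ and terms
involving $s_i$ with $i>j$. For $j=N$ we have $R_N=0$, and the kernel
of $D$ is $\C$.
\end{proof}
A symmetry of order $n$ is therefore a multiple of $K$ plus a symmetry
of lower order. So the hypothesis of the main result says exactly that
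$K$ has a symmetry other than a multiple of $K$ plus a symmetry of
order at most one.

\subsection{Symbols at a constant state}
Substitute $u=c+v$ in $P\in\Pcal$ and expand in $v,v_1,\ldots$. The term
of degree $p$ is recorded by the symmetric polynomial
\[
 P_p(\xi_1,\ldots,\xi_p):=\sum_{j_1,\ldots,j_p}
 \frac{\partial^pP}{\partial u_{j_1}\cdots\partial u_{j_p}}(c,0,0,\ldots)\,
 \xi_1^{j_1}\cdots\xi_p^{j_p},
\]
with coefficients in $\C[[c]]$. Thus $P_0(c)=P(c,0,\ldots)$ and
$P_{p+1}(\xi_1,\ldots,\xi_p,0)=\partial_cP_p$.

Let $\Ocal$ be $\C$ or $\C[[c]]$, and put
$\Rcal_p:=\Ocal\otimes_\C\C(\xi_1,\ldots,\xi_p)$. Define
\[
 \g:=\prod_{p\ge1}\Ocal[\xi_1,\ldots,\xi_p]^{\rm sym},\qquad
 \g^{\rm rat}:=\prod_{p\ge1}\Rcal_p^{\rm sym}.
\]
Elements of $\g$ are the formal series in $v,v_1,\ldots$ with no constant
term and with polynomial homogeneous parts. The operation
$X\circ Y:=X_*Y$ becomes
\begin{equation}\label{eq:circ}
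 (X\circ Y)_p=\sum_{\emptyset\ne I\subseteq\{1,\ldots,p\}}
 X_{p-|I|+1}\Bigl(\sum_{i\in I}\xi_i,\ (\xi_j)_{j\notin I}\Bigr)\,
 Y_{|I|}\bigl((\xi_i)_{i\in I}\bigr).
\end{equation}
The arguments of each factor are algebraically independent, so this
formula also defines a product on $\g^{\rm rat}$. With
$[X,Y]:=Y\circ X-X\circ Y$, expansion of \eqref{eq:circ} gives
\begin{equation}\label{eq:prelie}
 (X\circ Y)\circ W-(X\circ W)\circ Y=X\circ[W,Y].
\end{equation}
Hence $\g^{\rm rat}$ is a Lie algebra. An element $F(\xi)$ of degree
$p=1$ acts by multiplication:
\begin{equation}\label{eq:G}
 [F,X]_p=G_FX_p,\qquad
 G_F=G_F^{(p)}:=\sum_{i=1}^pF(\xi_i)-F(\xi_1+\cdots+\xi_p).
\end{equation}
Restoring the constant terms, we have for $P,S\in\Pcal$ and $p\ge0$
\begin{equation}\label{eq:taylor}
 [P,S]_p=\sum_{j=1}^p[P_j,S_{p+1-j}]+P_0\,\partial_cS_p-S_0\,\partial_cP_p.
\end{equation}

We regard elements of $\Rcal_p$ as rational functions over the fraction
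field of $\Ocal$. Their denominators lie in $\C[\xi_1,\ldots,\xi_p]$.
Irreducible complex varieties remain irreducible over this field, so
pole orders along them have their usual meaning. An irreducible
hypersurface and its equation are denoted by the same letter.

\subsection{Normalizing a commuting pair}\label{sec:normal}
Let $K,Q$ be commuting regular elements of distinct orders $n,m\ge2$.
We attach to them a ring $\Ocal$, a derivation $\delta$ of $\Ocal$, and
two elements $A,E\in\g$.

In the \emph{stationary case} $K(0)=Q(0)=0$, take $\Ocal=\C$ and
$\delta=0$, and let $A,E$ be the symbols of $K,Q$ at $c=0$.

Otherwise we are in the \emph{moving case}. By \eqref{eq:taylor} with
$p=0$, the vector fields $K_0\partial_c$ and $Q_0\partial_c$ commute.
One of them is nonzero at $c=0$, so they are proportional. Choose a
nonzero combination $A$ of $K,Q$ with $A_0=0$, and let $\widehat E$ be
the one of $K,Q$ whose order differs from that of $A$. Then $A$ and
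$\widehat E$ span the same space as $K,Q$, and $\widehat E_0(0)\ne0$.
An invertible substitution $u\mapsto\phi(u)$ with $\phi(0)=0$ preserves
orders, regularity and brackets, and allows us to assume
$\widehat E_0=1$. Take $\Ocal=\C[[c]]$, $\delta=\partial_c$ and
$E:=(\widehat E_p)_{p\ge1}$.

In both cases
\begin{equation}\label{eq:commute}
 \delta A+[E,A]=0.
\end{equation}
The linear part of this equation is $\delta A_1=0$. We write
\[
 \alpha:=A_1\in\C[\xi],\qquad \eps:=E_1\in\Ocal[\xi],\qquad
 \beta:=\eps|_{c=0}\in\C[\xi].
\]
By regularity, $a:=\deg\alpha$ and $b:=\deg\beta$ are the orders of the
two flows, so $\{a,b\}=\{n,m\}$. In the moving case we also have
\begin{equation}\label{eq:moving}
 \alpha(0)=\partial_cA_0=0,\qquad A_2(\xi,0)=\partial_c\alpha=0.
\end{equation}

\section{The construction and the main theorem}\label{sec:construction}
\subsection{Symmetries with rational symbols}
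For $p\ge2$, multiplication by $G_\alpha$ is invertible on $\Rcal_p$.
It commutes with the operator
\[
 \nabla:=\delta+G_\eps.
\]

\begin{proposition}\label{prop:S}
For each $F\in\C[\xi]$ there is a unique $S=S^F\in\g^{\rm rat}$ with
$S_1=F$ and $[A,S]=0$. It satisfies $\delta S+[E,S]=0$, and
$[S^F,S^{F'}]=0$ for all $F,F'$. For $p\ge2$,
\begin{equation}\label{eq:rec}
 \boxed{G_\alpha S_p=-\sum_{j=2}^p[A_j,S_{p+1-j}],\qquad
 \nabla S_p=-\sum_{j=2}^p[E_j,S_{p+1-j}].}
\end{equation}
\end{proposition}
\begin{proof}
The first recursion is the equation $[A,S]=0$. It gives existence and
uniqueness, and shows that an element of $\g^{\rm rat}$ commuting with
$A$ vanishes if its linear part does. By \eqref{eq:commute} and the
Jacobi identity, $\delta S+[E,S]$ and $[S^F,S^{F'}]$ commute with $A$.
Their linear parts are zero, so both vanish. The second recursion is
the equation $\delta S+[E,S]=0$.
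\end{proof}

Two further rational functions control the poles of $S^F$. Up to sign,
they are the first terms of the transformation that linearizes $A$.

\begin{proposition}\label{prop:BC}
There are symmetric functions $B\in\Rcal_2$ and $C\in\Rcal_3$ with
\begin{align}
 G_\alpha B&=A_2,& \nabla B&=E_2,\label{eq:B}\\
 G_\alpha C&=B\circ A_2-A_3,& \nabla C&=B\circ E_2-E_3.\label{eq:C}
\end{align}
Moreover $S^F_2=G_FB$.
\end{proposition}
\begin{proof}
Define operators on $\g^{\rm rat}$ by
$\mathbf AX:=X\circ A-\alpha\circ X$ and
$\mathbf EX:=\delta X+X\circ E-\eps\circ X$. Left composition with a
linear element commutes with right composition. Together with
\eqref{eq:prelie} and $\delta\alpha=0$, this gives
$(\mathbf{EA}-\mathbf{AE})X=X\circ(\delta A+[E,A])=0$.

We have $(\mathbf AX)_p=G_\alpha X_p$ plus terms involving only
$X_1,\ldots,X_{p-1}$. So there is a unique $\Phi$ with $\Phi_1=1$ and
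$\mathbf A\Phi=0$. The element $\mathbf E\Phi$ is killed by $\mathbf A$
and has zero linear part, hence vanishes. Put $B:=-\Phi_2$ and
$C:=\Phi_3$. Equations \eqref{eq:B} and \eqref{eq:C} are the components
of $\mathbf A\Phi=\mathbf E\Phi=0$ in degrees two and three. Finally,
\eqref{eq:rec} gives $G_\alpha S_2^F=G_FA_2$.
\end{proof}
Explicitly,
\begin{equation}\label{eq:BA}
 B\circ A_2=\sum_{i<j}B(\xi_i+\xi_j,\xi_k)\,A_2(\xi_i,\xi_j),
 \qquad\{i,j,k\}=\{1,2,3\}.
\end{equation}

\subsection{Statement of the theorem}
\begin{theorem}[Main theorem]\label{thm:main}
Let $K\in\Pcal$ be regular of order $n\ge2$, with a symmetry of order
$m\ge2$, $m\ne n$. Let $\Ncal$ be the set of integers $N\ge2$ that are
orders of symmetries of $K$. Then:
\begin{enumerate}[label=(\roman*)]
\item \emph{Orders.} The set $\Ncal$ is $\Ncal_2$, $\Ncal_3$ or $\Ncal_5$.
\item \emph{Commuting hierarchy.} There are pairwise commuting
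symmetries $H_N$ of order $N$, for $N\in\Ncal$. Every symmetry of $K$
is a finite linear combination of the $H_N$ and a symmetry of order at
most one.
\item \emph{Convergence.} If $K$ is convergent, so is every symmetry.
\item \emph{Polynomial equations.} If $K=u_n+f(u,\ldots,u_{n-1})$ with
$f$ a polynomial, the $H_N$ can be chosen to be polynomials.
\end{enumerate}
\end{theorem}
The element $H_N$ will be $S^{F_N}$ evaluated at $c=0$, with $F_N$ given
by \eqref{eq:FN}. Commutativity is already contained in
Proposition~\ref{prop:S}. The work lies in removing the poles.

\section{Resonances and a Koszul-type complex}\label{sec:koszul}
\subsection{Poles compatible with two flows}
\begin{definition}
An irreducible hypersurface $Z\subset\C^p$, $p\ge2$, is
\emph{resonant} if $G_\alpha$ vanishes on $Z$ and $G_\beta$ is constant
on $Z$.
\end{definition}

\begin{lemma}\label{lem:pole}
If $f\in\Rcal_p$ has a pole along $Z$, while $G_\alpha f$ and $\nabla f$
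do not, then $Z$ is resonant. In the stationary case $G_\beta$ vanishes
on $Z$.
\end{lemma}
\begin{proof}
Clearly $G_\alpha$ vanishes on $Z$. Let $r$ be the pole order and let
$f_0:=(Z^rf)|_Z$, a nonzero element of $\Ocal\otimes\C(Z)$. Since
$\delta Z=0$, we have $\delta f_0+G_\eps f_0=0$ on $Z$. This proves the
stationary case.

In the moving case, suppose that $G_\beta$ is not constant on $Z$.
Choose a discrete valuation $\nu$ of $\C(Z)$, trivial on $\C$, with
$\nu(G_\beta)<0$. Extend it to $\C[[c]]\otimes\C(Z)$ by taking the
minimum over the coefficients of powers of $c$. The extension is a
valuation by Gauss's lemma. Then $\nu(G_\eps)\le\nu(G_\beta)<0$, whereas
$\nu(\delta f_0)\ge\nu(f_0)$. This contradicts
$\delta f_0=-G_\eps f_0$.
\end{proof}

\subsection{The resonant hypersurfaces}
Write $G_k:=G_{\xi^k}$ for $k\ge2$, and put
\[
 \zeta:=e^{2\pi i/3},\qquad
 h:=\xi_1^2+\xi_1\xi_2+\xi_2^2=(\xi_2-\zeta\xi_1)(\xi_2-\zeta^2\xi_1).
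\]
We use the following result of Beukers \cite{B}, in the form given in
\cite{SW1}; see also \cite{MNW}.

\begin{theorem}[Beukers]\label{thm:beukers}
Let $a,b\ge2$ be distinct. Every irreducible common factor of
$G_a^{(2)}$ and $G_b^{(2)}$ divides $\xi_1\xi_2(\xi_1+\xi_2)h$. Every
irreducible common factor of $G_a^{(3)}$ and $G_b^{(3)}$ divides
$(\xi_1+\xi_2)(\xi_1+\xi_3)(\xi_2+\xi_3)$.
\end{theorem}
Direct substitution shows when these factors occur. The forms
$\xi_1,\xi_2$ are simple factors of $G_k^{(2)}$. For $p=2,3$, the form
$\xi_i+\xi_j$ divides $G_k^{(p)}$ only for odd $k$, and is then a simple
factor. A linear factor of $h$ divides $G_k^{(2)}$ only if
$\gcd(k,6)=1$. The \emph{leading form} of a polynomial is its
homogeneous part of highest degree. For a resonant $Z$ it divides both
$G_a$ and $G_b$.

\begin{lemma}\label{lem:resonant}
Let $Z\subset\C^p$ be resonant. Then $p\le3$, and the following hold.
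\begin{enumerate}[label=(\roman*)]
\item If $p=3$, then $Z$ is a plane $\xi_i+\xi_j=0$, the integers $a,b$
are odd, and $\alpha$ is an odd polynomial.
\item If $p=2$ and $\xi_i$ divides the leading form of $Z$, then $Z$ is
the line $\xi_i=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
\textbf{Step 1. Degree at least four.}
At a singular point of $G_k=0$ one has
$\xi_i^{k-1}=(\xi_1+\cdots+\xi_p)^{k-1}$ for all $i$. There are finitely
many such points in $\mathbb P^{p-1}$. For $p\ge4$, a reducible or
nonreduced hypersurface in $\mathbb P^{p-1}$ has a singular locus of
positive dimension. Hence $G_a$ and $G_b$ are irreducible. Their degrees
differ, so they are coprime.

\textbf{Step 2. A bounded branch.}
Let $p=2$ or $3$. By symmetry and Theorem~\ref{thm:beukers}, we may
assume in both (i) and (ii) that $\sigma:=\xi_2+\cdots+\xi_p$ divides the
leading form of $Z$. If $p=3$, fix $\xi_3=y$ arbitrarily. The leading
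form of the resulting polynomial in $\xi_1,\xi_2$ has $\xi_2$ as a
simple factor. So $Z$ contains a branch on which $\xi_1\to\infty$ and
$\xi_2$ stays bounded. On this branch, for $\varphi=\alpha$ and
$\varphi=\beta$,
\begin{equation}\label{eq:branch}
 \varphi(\xi_1+\sigma)-\varphi(\xi_1)
 =\sum_{i\ge2}\varphi(\xi_i)-G_\varphi|_Z.
\end{equation}
The left side is $\sigma\varphi'(\xi_1)(1+o(1))$. The right side is a
polynomial in $\sigma$, and is bounded on the branch.

\textbf{Step 3. Comparison of the two degrees.}
Taking the $\varphi$ of larger degree gives
$\sigma=O(\xi_1^{1-\max(a,b)})$. For the $\varphi$ of smaller degree, the
left side of \eqref{eq:branch} therefore tends to zero. The right side
must then vanish at $\sigma=0$, so it is $O(\sigma)$. Since
$\varphi'(\xi_1)\to\infty$, this forces $\sigma=0$ on the branch. As $y$
was arbitrary, $Z$ is the hyperplane $\sigma=0$. For $p=3$, the
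restriction of $G_\alpha$ to it is $\alpha(y)+\alpha(-y)$, so $\alpha$
is odd.
\end{proof}

\begin{proposition}[Middle exactness]\label{prop:exact}
Put $\mathcal S_p:=\Ocal[\xi_1,\ldots,\xi_p]^{\rm sym}$. The complex
\[
 \mathcal S_p\xrightarrow{\ (G_\alpha,\nabla)\ }
 \mathcal S_p\oplus\mathcal S_p
 \xrightarrow{\ (\nabla,-G_\alpha)\ }\mathcal S_p
\]
is exact in the middle for $p\ge4$. It is also exact there for $p=3$,
unless $a$, $b$ and $\alpha$ are all odd. In these degrees, if
$S^F_1,\ldots,S^F_{p-1}$ are polynomials, so is $S^F_p$.
\end{proposition}
\begin{proof}
If $\nabla g=G_\alpha g'$, then $f:=g/G_\alpha$ satisfies $\nabla f=g'$.
By Lemmas~\ref{lem:pole} and~\ref{lem:resonant}, $f$ has no poles.
Apply this to the pair of right sides in \eqref{eq:rec}.
\end{proof}

\section{The denominator of the quadratic term}\label{sec:denominator}
Let $\Delta\in\C[\xi_1,\xi_2]$ be the denominator of $B$. It divides
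$G_\alpha$ and is symmetric up to a scalar. By \eqref{eq:B} and
Lemma~\ref{lem:pole}, its components are resonant. We determine $\Delta$
from the restrictions that the two equations \eqref{eq:C} place on the
poles of $C$.

\subsection{Odd dispersion laws}
Suppose that $\alpha$ is odd. Then $G_\alpha^{(2)}$ has simple zeros
along $\xi_1=0$ and $\xi_1+\xi_2=0$. Near the plane
\[
 \Pi:=\{\xi_1+\xi_3=0\}
\]
use coordinates $(\xi_1,\xi_2,\xi_3)=(x,y,\sigma-x)$. We have
\begin{equation}\label{eq:nearPi}
 G_\alpha^{(2)}(x,\sigma-x)=\sigma\bigl(\alpha'(x)-\alpha'(0)\bigr)+O(\sigma^2),
 \qquad
 G_\alpha^{(3)}=\sigma\bigl(\alpha'(x)-\alpha'(y)\bigr)+O(\sigma^2).
\end{equation}
The first assertion of the next lemma has a homogeneous counterpart in
\cite{SW1}.

\begin{lemma}\label{lem:notboth}
If $\alpha$ is odd, then $B$ does not have poles along both $\xi_1=0$
and $\xi_1+\xi_2=0$. Moreover, $C$ has at most a simple pole along $\Pi$.
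\end{lemma}
\begin{proof}
Write
\[
 B(\sigma,y)=\frac{\lambda(y)}\sigma+O(1),\qquad
 B(x,\sigma-x)=\frac{\mu(x)}\sigma+O(1).
\]
The only term of \eqref{eq:BA} that can have a pole along $\Pi$ is
$B(\sigma,y)A_2(x,\sigma-x)$. By \eqref{eq:B}, \eqref{eq:C} and
\eqref{eq:nearPi},
\begin{equation}\label{eq:double}
 (\sigma^2C)|_\Pi=\lambda(y)\mu(x)\,
 \frac{\alpha'(x)-\alpha'(0)}{\alpha'(x)-\alpha'(y)}.
\end{equation}
It therefore suffices to prove $\lambda\mu=0$. In the moving case
$\lambda=0$ by \eqref{eq:moving}. In the stationary case, suppose
$\mu\ne0$. Then $G_\beta$ vanishes on $\xi_1+\xi_2=0$ by
Lemma~\ref{lem:pole}, so $\beta$ is odd. The second equation of
\eqref{eq:C} now gives \eqref{eq:double} with $\beta$ in place of
$\alpha$. The two fractions have different degrees in $y$. Hence
$\lambda=0$.
\end{proof}

\subsection{Composing two resonances}
\begin{proposition}[The quadratic denominator]\label{prop:Delta}
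At least one of the following holds.
\begin{enumerate}[label=(\Roman*)]
\item One of $a,b$ is even, and $\Delta$ divides $\xi_1\xi_2$.
\item Both $a,b$ are odd, and $\Delta$ divides
$\xi_1\xi_2(\xi_1+\xi_2-s)$ for some $s\in\C$, with $s=0$ if $\alpha$
is odd.
\item Both $a,b$ are prime to six, $\alpha$ is odd, and $\Delta$ divides
$\xi_1\xi_2(\xi_1+\xi_2)(h-3\kappa)$ for some $\kappa\in\C$.
\end{enumerate}
\end{proposition}
\begin{proof}
\textbf{Step 1. Directions at infinity.}
The leading form of $\Delta$ divides $G_a$, and all its irreducible
factors divide $G_b$. So it is a product of factors of
$\xi_1\xi_2(\xi_1+\xi_2)h$, in which each of $\xi_1$, $\xi_2$,
$\xi_1+\xi_2$ occurs at most once. If $\alpha$ is odd, the line
$\xi_1+\xi_2=0$ is a component of $G_\alpha=0$, and no other component
has this direction at infinity.

If no factor of $h$ occurs, Lemma~\ref{lem:resonant}(ii) shows that the
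components of $\Delta$ are among the two axes and one line
$\xi_1+\xi_2=s$. This gives (I) or (II). From now on suppose that a
factor of $h$ occurs. Then $a,b$ are prime to six, and by symmetry both
factors of $h$ occur equally often.

Choose any two branches at infinity of $\Delta=0$ on which
$\xi_2/\xi_1\to\zeta$; they may coincide. Let $Z,Z'$ be the components
containing them, and let $r,r'$ be the pole orders of $B$ along $Z,Z'$.
Require $(\xi_1,\xi_2)$ to lie on the first branch and
$(\xi_1+\xi_2,\xi_3)$ on the second. This gives a branch of an
irreducible curve $\Gamma\subset\C^3$. Since $\zeta(1+\zeta)=-1$,
\[
 (\xi_1:\xi_2:\xi_3)\longrightarrow(1:\zeta:-1)
\]
on this branch. The curve $\Gamma$ lies on the irreducible surface
\[
 \Sigma:=\{Z'(\xi_1+\xi_2,\xi_3)=0\}\simeq Z'\times\C,
\]
where $\xi_1$ is the coordinate on the second factor. It maps dominantly
to both $Z$ and $Z'$.

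\textbf{Step 2. The polar surfaces through $\Gamma$.}
By \eqref{eq:C} and Lemmas~\ref{lem:pole} and~\ref{lem:resonant}, each
polar surface of $C$ is a component of some
$\Delta(\xi_i+\xi_j,\xi_k)=0$, or a plane $\xi_i+\xi_j=0$. We claim that
only $\Sigma$ and $\Pi$ can contain $\Gamma$.

Among the three planes, only $\Pi$ contains the direction $(1:\zeta:-1)$.
Among the components of $\Delta(\xi_1+\xi_2,\xi_3)=0$, only $\Sigma$
contains $\Gamma$, because $\Gamma$ dominates $Z'$. The pair
$(\xi_2+\xi_3,\xi_1)$ has direction $(\zeta-1:1)$, which is not a
direction of $\Delta$. The pair $(\xi_1+\xi_3,\xi_2)$ has direction
$(0:1)$, so by Lemma~\ref{lem:resonant}(ii) the corresponding surface
can only be $\Pi$. This proves the claim.

Let $\ell\ge0$ be the pole order of $C$ along $\Pi$.

\textbf{Step 3. The leading coefficient along $\Sigma$.}
We have
\begin{equation}\label{eq:split}
 G_\alpha^{(3)}=G_\alpha^{(2)}(\xi_1,\xi_2)+G_\alpha^{(2)}(\xi_1+\xi_2,\xi_3),
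\end{equation}
and the second term vanishes on $\Sigma$. Only the summand
$(i,j)=(1,2)$ of \eqref{eq:BA} has a pole along $\Sigma$. Indeed, a
surface polar for two summands is invariant under two of the
translations $(1,-1,0)$, $(1,0,-1)$, $(0,1,-1)$. It is then a plane
$\xi_1+\xi_2+\xi_3=\text{const}$, which $\Sigma$ is not.

Put $B^\flat:=(Z'^{\,r'}B)|_{Z'}\ne0$. Dividing the first equation of
\eqref{eq:C} by \eqref{eq:split} gives
\begin{equation}\label{eq:residue}
 \boxed{\bigl(Z'(\xi_1+\xi_2,\xi_3)^{r'}C\bigr)\big|_\Sigma
 =B^\flat(\xi_1+\xi_2,\xi_3)\,B(\xi_1,\xi_2).}
\end{equation}
By Step 2, the left side multiplied by $(\xi_1+\xi_3)^\ell$ is regular
at the generic point of $\Gamma$. At that point $\Sigma$ is smooth and
$B^\flat$ is a unit, since $\Gamma$ dominates $Z'$. Since $\Gamma$
dominates $Z$, the function $B(\xi_1,\xi_2)$ on $\Sigma$ has a pole of
order at least $r$ along $\Gamma$. Finally, $\xi_1+\xi_3$ vanishes along
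$\Gamma$ to order at most one, because its derivative along the second
factor of $\Sigma$ is $1$. We conclude that
\begin{equation}\label{eq:conclusion}
 \Gamma\subset\Pi,\qquad 1\le r\le\ell.
\end{equation}

\textbf{Step 4. Consequences.}
Both terms of \eqref{eq:split} vanish on $\Gamma$, and $\xi_3=-\xi_1$
there. Thus $\alpha(\xi_1)+\alpha(-\xi_1)=0$, and $\alpha$ is odd.
Lemma~\ref{lem:notboth} gives $\ell\le1$, so $r=1$.

Keep the first branch fixed and vary the second. For large $\xi_1$,
every root $\xi_3$ of $\Delta(\xi_1+\xi_2,\xi_3)$ asymptotic to
$\zeta(\xi_1+\xi_2)$ equals $-\xi_1$, by \eqref{eq:conclusion}. So there
is just one such root, and it is simple because $r=1$. Therefore $h$
divides the leading form of $\Delta$ exactly once.

By Step 1 and Lemma~\ref{lem:resonant}(ii), $\Delta$ now divides
$\xi_1\xi_2(\xi_1+\xi_2)W$, where $W$ is symmetric with leading form $h$.
Write $W=h+w_1(\xi_1+\xi_2)+w_0$. On $\Gamma$ we have
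\[
 0=W(\xi_1,\xi_2)-W(\xi_1+\xi_2,-\xi_1)=w_1\xi_1,
\]
since $h(\xi_1+\xi_2,-\xi_1)=h(\xi_1,\xi_2)$. Hence $w_1=0$, which is
case (III).
\end{proof}

\section{Locality, commutativity, and convergence}\label{sec:proof}
\subsection{Cancelling the poles}
Let $T_N$ be the Dickson polynomial, determined by
$T_N(t+t')=t^N+t'^N$ whenever $tt'=\kappa$. It is monic of degree $N$,
and odd when $N$ is odd. Fix a case of Proposition~\ref{prop:Delta} that
holds, and define
\begin{equation}\label{eq:FN}
 \boxed{F_N:=\begin{cases}
 \xi^N,&N\in\Ncal_2,\quad\text{in case (I)},\\
 (\xi-s/2)^N+(s/2)^N,&N\in\Ncal_3,\quad\text{in case (II)},\\
 T_N(\xi),&N\in\Ncal_5,\quad\text{in case (III)}.
 \end{cases}}
\end{equation}
Call the index set $\Ncal(K,Q)$. In each case it contains $a$ and $b$.

\begin{proposition}\label{prop:local}
For $F=F_N$, the element $S=S^F$ belongs to $\g$ and has order $N$.
\end{proposition}
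\begin{proof}
\textbf{Step 1. The quadratic term.}
In every case $F(0)=0$, so $G_F$ vanishes on the two axes. In case (II),
$F(\xi)+F(s-\xi)=F(s)$, so $G_F$ vanishes on $\xi_1+\xi_2=s$. In case
(III), $F$ is odd, so $G_F$ vanishes on $\xi_1+\xi_2=0$. In that case put
$\xi_1=t+t'$ and $\xi_2=\zeta t+\zeta^2t'$. Then
$-\xi_1-\xi_2=\zeta^2t+\zeta t'$ and $h=3tt'$. On $h=3\kappa$ we obtain
\[
 G_F=F(\xi_1)+F(\xi_2)+F(-\xi_1-\xi_2)
    =(1+\zeta^N+\zeta^{2N})(t^N+t'^N)=0.
\]
The polynomials listed in Proposition~\ref{prop:Delta} are squarefree.
Hence $\Delta$ divides $G_F$, and $S_2=G_FB$ is a polynomial.

\textbf{Step 2. The cubic term.}
By Proposition~\ref{prop:exact}, we need only consider the case in which
$a,b,\alpha$ are all odd. Then $F$ is odd as well. By
Lemmas~\ref{lem:pole} and~\ref{lem:resonant}, the poles of $S_3$ lie on
the planes $\xi_i+\xi_j=0$, along which $G_\alpha$ has simple zeros. By
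symmetry it suffices to show that
\[
 G_\alpha S_3=G_FA_3-[A_2,S_2]
\]
vanishes at a generic point $(x,y,-x)$ of $\Pi$. The term $G_FA_3$ does,
since $F$ is odd. The bracket is the sum over $i<j$ of
\[
 S_2(\xi_i+\xi_j,\xi_k)A_2(\xi_i,\xi_j)
 -A_2(\xi_i+\xi_j,\xi_k)S_2(\xi_i,\xi_j).
\]
For an odd polynomial $\varphi$ one has
$G_\varphi(x+y,-x)=-G_\varphi(x,y)$. Since $A_2=G_\alpha B$ and
$S_2=G_FB$, the summand $(1,2)$ vanishes. The summand $(2,3)$ vanishes
for the same reason. The remaining summand is
\[
 S_2(0,y)A_2(x,-x)-A_2(0,y)S_2(x,-x).
\]
If $B$ has no pole along $\xi_1=0$, then $S_2(0,y)=A_2(0,y)=0$.
Otherwise Lemma~\ref{lem:notboth} shows that it has none along
$\xi_1+\xi_2=0$, and then $S_2(x,-x)=A_2(x,-x)=0$.

\textbf{Step 3. Higher terms and the order.}
Proposition~\ref{prop:exact} now shows inductively that every $S_p$ is a
polynomial. Suppose that $S_1,\ldots,S_{p-1}$ have degree at most $N$ in
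each variable. By \eqref{eq:order}, the right side of the first
recursion in \eqref{eq:rec} has degree at most $a+N-1$ in $\xi_1$. The
polynomial $G_\alpha^{(p)}$ has degree exactly $a-1$ in $\xi_1$. So
$S_p$ has degree at most $N$ in each variable. Since $\deg S_1=N$, the
order of $S$ is $N$.
\end{proof}

\subsection{The commuting hierarchy}
Define $H_N:=S^{F_N}|_{c=0}$, with $v$ renamed $u$. This is an element
of $\Pcal$ of order $N$. By Proposition~\ref{prop:S}, the $H_N$ commute
with one another and with $A$. In the stationary case they commute with
$E$ as well.

In the moving case, write $S=S^{F_N}$ and
$\tau:=\partial_c-\partial_v$. This is a derivation of the bracket on
series in $v,v_1,\ldots$ with constant terms allowed. We have $\tau A=0$
because $A$ depends on $c$ and $v$ only through $c+v$. Thus $\tau S$
commutes with $A$. Its constant term is $-F_N(0)=0$. Its linear term is
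$-S_2(\xi,0)$, which vanishes because $G_{F_N}(\xi,0)=0$ and, by
\eqref{eq:moving}, $B$ has no pole along $\xi_2=0$. Uniqueness in
Proposition~\ref{prop:S} gives $\tau S=0$, that is,
$\delta S=\partial_vS=[1,S]$. Consequently
\[
 [\widehat E,H_N]=\bigl([1,S]+[E,S]\bigr)\big|_{c=0}
 =\bigl(\delta S+[E,S]\bigr)\big|_{c=0}=0.
\]
In either case, after undoing the substitution of
Section~\ref{sec:normal}, the $H_N$ commute with $K$ and $Q$.

We can now prove parts (i) and (ii) of Theorem~\ref{thm:main}. Every
symmetry $Q$ of order $m\ge2$, $m\ne n$, is regular by
Lemma~\ref{lem:leading}, and we have shown that
\[
 \{n,m\}\subset\Ncal(K,Q)\subset\Ncal.
\]
Therefore $\Ncal$ is the union of the sets $\Ncal(K,Q)$. As
$\Ncal_5\subset\Ncal_3\subset\Ncal_2$, it equals $\Ncal(K,Q)$ for a
suitable $Q$. This proves (i), and this choice of $Q$ supplies the
commuting family in (ii). By Lemma~\ref{lem:leading}, the order of any
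symmetry of order $N\ge2$ is lowered by subtracting a multiple of $H_N$.
This proves (ii).

\subsection{Convergent and polynomial equations}
If $f\in\Pcal$ and $Df$ is convergent, then $f$ is convergent. Indeed,
if $f$ has order $j$, then
$\partial f/\partial u_j=\partial(Df)/\partial u_{j+1}$. We may subtract
a convergent antiderivative of this series in $u_j$ and use induction on
$j$. The same argument applies to polynomials.

\begin{proposition}\label{prop:conv}
If $K$ is regular of order $n\ge2$ and convergent, every symmetry
$S\in\Pcal$ of $K$ is convergent.
\end{proposition}
\begin{proof}
\textbf{Step 1. Reduction to order one.}
By \eqref{eq:leading} and downward induction, $s_j$ converges for
$j\ge2$. Hence $S-g$ converges, where
\[
 g:=S(u,u_1,0,\ldots)=\sum_{j\ge0}\gamma_j(u)u_1^j.
\]
It follows that $r:=[K,g]$ converges.

\textbf{Step 2. The coefficients $\gamma_j$.}
Put $\omega:=K_1$, a polynomial in $\xi$ of degree $n$ whose leading
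coefficient is an invertible convergent series in $c$. The first
symbols of $g$ are
\[
 g_0=\gamma_0,\qquad g_1=\gamma_0'+\gamma_1\xi,\qquad
 g_2=\gamma_0''+\gamma_1'(\xi_1+\xi_2)+2\gamma_2\xi_1\xi_2.
\]
Equation~\eqref{eq:taylor} gives
\begin{align}
 K_0\gamma_0'-K_0'\gamma_0&=r_0,\label{eq:p0}\\
 (G_\omega+K_0\partial_c)g_2&=r_2+\gamma_0\partial_cK_2+\gamma_0'K_2,
 \label{eq:p2}\\
 (G_\omega+K_0\partial_c)g_p&=r_p+\gamma_0\partial_cK_p
 -\sum_{j=2}^p[K_j,g_{p+1-j}]\qquad(p\ge3).\label{eq:pp}
\end{align}
If $K_0(0)\ne0$, then \eqref{eq:p0} is a nonsingular differential
equation, so $\gamma_0$ converges. Suppose that $K_0(0)=0$. The
components of \eqref{eq:p2} of degrees $n+2$ and $n+1$ in $\xi$ express
$\gamma_2$ and $\gamma_1'$ as linear combinations of
$1,\gamma_0,\gamma_0'$ with convergent coefficients. The component of
degree $n$ then expresses $(1+\chi K_0)\gamma_0''$ in the same form.
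Here $\chi$ is convergent, and is zero unless $n=2$. This equation is
nonsingular at $c=0$, so again $\gamma_0$ converges.

The factor $G_\omega$ raises degree in $\xi$ by $n$, and $K_0\partial_c$
preserves it. So \eqref{eq:p2} and \eqref{eq:pp} determine the
homogeneous components of $g_p$ from the top down, using only
differentiation and division by the leading coefficient of $\omega$.
Equation~\eqref{eq:p2} thus shows that $\gamma_1$ and $\gamma_2$
converge, and \eqref{eq:pp} gives the same for every $\gamma_j$.

\textbf{Step 3. The series $g$.}
The equation $[K,g]=r$ reads
\[
 K\,\partial_ug+(DK)\,\partial_{u_1}g-\sum_{j=0}^nk_jD^jg=r.
\]
Its coefficients converge, and $g$ depends only on $u,u_1$. We may
therefore set $u_2=\eta$, with $\eta\ne0$ small, and $u_j=0$ for
$j\ge3$. The result is a linear equation of order $n$ for $g(u,u_1)$
with analytic coefficients. The coefficient of $\partial_{u_1}^ng$ is
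$-k_n\eta^n$, which is nonzero at $u=u_1=0$. The Cauchy data
$\gamma_0,\ldots,\gamma_{n-1}$ converge. By the Cauchy--Kovalevskaya
theorem, the unique formal solution with these data converges.
\end{proof}

\begin{proposition}\label{prop:poly}
Let $K=u_n+f(u,\ldots,u_{n-1})$ with $n\ge2$ and $f$ a polynomial.
Every symmetry $S\in\Pcal$ with $S_0(0)=S_0'(0)=0$ is a polynomial.
\end{proposition}
\begin{proof}
Since $k_n=1$, equation~\eqref{eq:leading} shows that $s_j$ is a
polynomial for all $j\ge1$. Thus $S-S_0(u)$ is a polynomial, and it
remains to consider $S_0$. If $K_0\ne0$, then \eqref{eq:taylor} with
$p=0$ makes $S_0$ a constant multiple of the polynomial $K_0$.

Suppose that $K_0=0$ and $S_0\ne0$. For $p=1$, equation
\eqref{eq:taylor} shows that $\omega:=K_1$ is independent of $c$. Hence
$K_2(\xi,0)=0$, and also $\omega(0)=K_0'=0$. For $p=2$ it gives
\[
 G_\omega S_2=G_{S_1}K_2+S_0\,\partial_cK_2.
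\]
Differentiate in $\xi_2$ at $\xi_2=0$, and put
$q(\xi):=(\partial_{\xi_2}K_2)(\xi,0)$. Using
$S_2(\xi,0)=\partial_cS_1$ and $G_{S_1}(\xi,0)=S_0'$, we obtain
\[
 \bigl(\omega'(0)-\omega'(\xi)\bigr)\partial_cS_1=\partial_c(S_0q).
\]
Integrate from $c=0$. Then compare the coefficients of the lowest power
of $\xi$ occurring in $\omega'(0)-\omega'(\xi)$. Since $S_1$ equals
$S_0'$ at $\xi=0$, and $S_0(0)=S_0'(0)=0$, the result has the form
$S_0'=\psi S_0$ with $\psi\in\C[[c]]$. Together with $S_0(0)=0$, this
forces $S_0=0$, a contradiction.
\end{proof}

Proposition~\ref{prop:conv} is part (iii) of Theorem~\ref{thm:main}.
The $H_N$ satisfy the hypothesis of Proposition~\ref{prop:poly}: they
have no constant term, $F_N(0)=0$, and these two conditions are preserved
by the substitution of Section~\ref{sec:normal}. This gives part (iv)
and finishes the proof.

\appendix
\section{Examples and a counterexample}
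\subsection{The three standard hierarchies}
For the equations in the introduction, expanded at an arbitrary fixed
constant $u=c$, the data of Section~\ref{sec:construction} are as follows.
\[
\renewcommand{\arraystretch}{2}
\begin{array}{lll}
\toprule
\text{Equation}&\alpha&B\\
\midrule
\text{Burgers}&\xi^2+2c\xi&-\dfrac{\xi_1+\xi_2}{\xi_1\xi_2}\\
\text{KdV}&\xi^3+6c\xi&-\dfrac{2}{\xi_1\xi_2}\\
\text{Sawada--Kotera}&\xi^5+5c\xi^3+5c^2\xi&
 -\dfrac{\xi_1^2+\xi_2^2+2c}{\xi_1\xi_2(h+3c)}\\
\bottomrule
\end{array}
\]
The last row is case (III) with $\kappa=-c$, and its dispersion law is
$T_5$. At $c=0$, the formula $S_2=G_FB$ with $F=\xi^7$ gives
$S_2=7(\xi_1+\xi_2)(\xi_1^2+\xi_2^2)h$. Thus
\[
 H_7=u_7+7uu_5+14u_1u_4+21u_2u_3+\text{terms of degree at least three},
\]
which agrees with the known seventh-order flow.

\subsection{Failure of the conjecture with explicit dependence on $x$}
In this subsection a symmetry is any analytic function of $x$ and
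finitely many $u_j$, independent of $t$, that commutes with the equation
on an open set where $u\ne0$. The operator $D$ includes $\partial_x$.

\begin{proposition}\label{prop:counter}
The equation
\begin{equation}\label{eq:counter}
 u_t=K:=u^2\bigl((uu_x)_{xx}+3xu_{xx}+6u_x+6x\bigr)+u_x
\end{equation}
has the symmetry $Q=u^2u_{xx}+2u^2$ and no symmetry of order five or
more. Modulo symmetries of order at most one, its symmetries form a
finite-dimensional space.
\end{proposition}
\begin{proof}
\textbf{Step 1. The symmetry.}
Start from the commuting Burgers flows
\[
 w_s=w_{yy}+2ww_y,\qquad
 w_t=w_{yyy}+3ww_{yy}+3w_y^2+3w^2w_y,
\]
and use $x:=w$ and $u:=w_y$ as new variables. Then
$\partial_y=uD$, and a $y$-independent flow with right side $P$ induces
the flow with right side $u^2D(P/u)$. The two Burgers flows induce $Q$
and $K-u_x$, which therefore commute. Since $Q$ does not involve $x$,
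it also commutes with $u_x$.

\textbf{Step 2. An obstruction at high order.}
We use the first canonical densities of \cite{MSS}. Let $S$ be a
symmetry of order $N\ge5$. By \eqref{eq:frechet}, the operator
$\partial_K(S_*)-[K_*,S_*]$ has order at most three. Multiply it on the
right by the formal pseudodifferential inverse of $S_*$. The product
has order at most $-2$, so its residue vanishes. Residues of commutators
are total derivatives, and it follows that $\partial_K(s_{N-1}/s_N)$ is
a total derivative.

The coefficients of $D^{N+2}$ and $D^{N+1}$ in \eqref{eq:frechet} show
that, modulo total derivatives,
\[
 \frac{s_{N-1}}{s_N}\equiv\frac N3\,\frac{k_2}{k_3}
 +\text{const}\cdot k_3^{-1/3}.
\]
Here $k_3=u^3$ and $k_2=3u^2u_x+3xu^2$, so this density is congruent to
$Nx/u+\text{const}/u$. The expression $\partial_K(1/u)$ is a total
derivative. On the other hand,
\[
 \partial_K(x/u)=-x(uu_x)_{xx}-(3x^2u_x)_x-6x^2+x(1/u)_x\equiv-1/u,
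\]
and $1/u$ is not a total derivative. This is a contradiction.

Finally, the argument of Lemma~\ref{lem:leading} shows that each of the
orders two, three and four contributes at most one dimension.
\end{proof}

\end{document}
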